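\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\vol}{vol}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Uniform Bounds for Quintic Extensions and Malle's Conjecture for Iterated Wreath Products}
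\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a number field $F$ of fixed degree has $O(\Disc(F)^{6+\epsilon}Y^{1+\epsilon})$ quintic extensions whose relative discriminant has norm at most $Y$. We deduce the strong form of Malle's conjecture, over every number field, for $S_3\wr H$ and for $C_q\wr H$ with $q$ even. Here $H$ is any transitive group that is built from steps of degree at most five and occurs as a Galois group over the base field. In particular $H$ may be any iterated wreath product of $S_2$, $S_3$, $S_4$ and $S_5$.
\end{abstract}

\noindent\textbf{Key words.} Malle's conjecture, wreath products, quintic extensions, uniformity estimates.

\section{Introduction}

For a number field $k$ and a transitive permutation group $G$, let $N_k(G,X)$ count the $G$-extensions of $k$ of absolute discriminant at most $X$. Malle \cite{Mal02,Mal04} predicted that $N_k(G,X)\sim cX^{1/a}(\log X)^{b-1}$, with explicit integers $a$ and $b$. Cohen, Diaz y Diaz and Olivier \cite{CDO} proved this for $D_4=C_2\wr C_2$ by summing over quadratic subfields. Kl\"uners \cite{Klu} extended their argument to $C_2\wr H$, provided that $H$ occurs over $k$ and $N_k(H,X)\ll X^{1+\epsilon}$. Alberts, Lemke Oliver, Wang and Wood weakened this hypothesis and allowed other groups in place of $C_2$. The following is a special case of their results.

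\begin{theorem}[\cite{ALOWW}, Theorem 1.9, Corollary 1.10, Theorem 1.11]\label{ind}
Let $H$ be a transitive group such that $k$ has an $H$-extension. Suppose that for some $\theta<2$ the sum of $|\Cl_F|$ over the $H$-extensions $F/k$ with $\Disc(F)\le X$ is $O(X^\theta)$. Then $N_k(S_3\wr H,X)\sim cX$, and $N_k(C_q\wr H,X)\sim c_qX^{2/q}$ for every even $q$, with $c,c_q>0$.
\end{theorem}

When $H$ is itself a wreath product, the hypothesis calls for a count of relative extensions that is uniform in the base field. Let $M_n(F,Y)$ be the number of primitive extensions $L/F$ of degree $n$ with $|\disc(L/F)|\le Y$. Schmidt's method gives the following bound, which we have rewritten in terms of the relative discriminant.

\begin{theorem}[\cite{Sch}; \cite{LO}, Corollary 2.20]\label{schmidt}
For every number field $F$ of degree $d$ and every $Y\ge1$,
\[
M_n(F,Y)\ll_{d,n}\Disc(F)^{n(n-1)/4}\,Y^{(n+2)/4}.
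\]
\end{theorem}

For $n=3$, Lemke Oliver, Wang and Wood \cite{LOWW} obtained a uniform bound that is linear in $Y$, and it is used in \cite{ALOWW} to treat iterated wreath products of $S_3$. For $n=4,5$, linear growth in $Y$ was proved by Bhargava \cite{Bha05,Bha10} over $\mathbb{Q}$, and by Bhargava, Shankar and Wang \cite{BSW} over each fixed $F$. These results do not control the dependence on $F$. So when a tower has an $S_5$ step over a varying field, the available exponent is Schmidt's $7/4$, which is too large for Theorem \ref{ind}.

We remove this obstruction. Say that a transitive group $H$ has \emph{steps at most five} if a point stabilizer is joined to $H$ by a chain of subgroups, each of index at most five in the next. This includes every iterated wreath product of transitive groups of degree at most five, and every transitive subgroup of such a product.

\begin{theorem}\label{main}
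Let $k$ be a number field, and let $H$ be a transitive group with steps at most five such that $k$ has an $H$-extension. Then Malle's conjecture holds over $k$ for $S_3\wr H$, and for $C_q\wr H$ for every even $q$. That is, there are positive constants $c$ and $c_q$ such that
\[
N_k(S_3\wr H,X)\sim cX,\qquad N_k(C_q\wr H,X)\sim c_qX^{2/q}.
\]
\end{theorem}

Iterated wreath products of symmetric groups occur over every number field, by Hilbert irreducibility. So we obtain the following.

\begin{corollary}
If $n_0\in\{2,3\}$ and $n_1,\dots,n_j\in\{2,3,4,5\}$, then for every number field $k$ there is $c>0$ such that $N_k(S_{n_0}\wr S_{n_1}\wr\cdots\wr S_{n_j},X)\sim cX$.
\end{corollary}

To our knowledge this was open whenever $n_i=5$ for some $i<j$. The smallest such group is $C_2\wr S_5\wr C_2$, in degree $20$. Theorem \ref{main} rests on the following upper bound.

\begin{theorem}\label{tower}
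If $H$ has steps at most five, then $N_k(H,X)\ll_{k,H,\epsilon}X^{11/8+\epsilon}$.
\end{theorem}

Most of the paper is spent on the next estimate, in which the exponent of $Y$ is optimal up to $\epsilon$.

\begin{theorem}\label{unif}
For every number field $F$ of degree $d$ and every $Y\ge 1$,
\[
M_4(F,Y)\ll_{d,\epsilon}\Disc(F)^{4+\epsilon}Y^{1+\epsilon},\qquad
M_5(F,Y)\ll_{d,\epsilon}\Disc(F)^{6+\epsilon}Y^{1+\epsilon}.
\]
\end{theorem}

These constants are ineffective, because we use the Brauer--Siegel theorem. We do not prove Malle's conjecture for $S_5\wr H$ itself. Summing over the base fields would require an exponent below $5$ in place of $6$.

A quintic extension is given by four alternating forms in five variables. Counting these directly in a lattice of rank $40$ over $\cO_F$ loses a large power of $\Disc(F)$. We instead separate three of the forms from the fourth. The first three lie in a prehomogeneous space with generic stabilizer $\PGL_2$, so a Tamagawa number counts them at the cost of only $\Disc(F)^{3/2}$. The fourth is a point of $\mathbb{P}^6$, and we count these points using slopes of Hermitian bundles. This fails in just one part of the cusp. There we use a second prehomogeneous space, again with stabilizer $\PGL_2$.

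Several ingredients have precedents. In the quartic case, fixing one conic of the pencil goes back to Wood \cite{Woo} and was used for counting by Bhargava, Hanke and Shankar \cite{BHS}. Averaging over a compact set, and excluding parts of the cusp by reducibility, are ideas of Bhargava \cite{Bha05,Bha10}. The unfolding in Lemma \ref{mass} is the classical argument of Siegel and Weil \cite{Wei}.

Section 2 collects facts on Hermitian bundles and on the parametrization of quartic and quintic extensions. Section 3 proves a uniform counting theorem for three auxiliary spaces. Section 4 contains the proofs of Theorems \ref{unif}, \ref{tower} and \ref{main}.

\medskip
\noindent\textbf{Notations}\\
$F$, $d$: a number field and its degree over $\mathbb{Q}$\\
$D$, $g$: the absolute discriminant $\Disc(F)$, and $\frac12\log D$\\
$\bA$, $\cO_v$: the adeles of $F$, and the integers of the completion at a finite place $v$\\
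$|\cdot|$: the absolute norm of an ideal, or the module of an idele\\
primitive extension: an extension with no proper intermediate field\\
$y_+$: $\max(y,0)$\\
Extensions are counted up to isomorphism. Until Section \ref{opt}, implied constants depend only on $d$ and $\epsilon$, and $\epsilon$ may change from line to line.

\section{Preliminaries}

\subsection{Hermitian Bundles}

A \emph{bundle} $\cE$ is a finitely generated projective $\cO_F$-module with a Hermitian norm at each archimedean place. Its elements are called sections. All ranks in this paper are absolutely bounded. Subbundles are saturated, and quotients carry the quotient norms. We normalize the Arakelov degree so that a bundle of rank $j$ has covolume $\asymp D^{j/2}e^{-\deg\cE}$. An element $a\in\GL_j(\bA)$ defines a bundle on $F^j$, of degree $-\log|\det a|$, by pulling back the standard lattice or norm under each $a_v$. Every bundle on $F^j$ arises in this way.

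A section or homomorphism is \emph{bounded} if it is integral and has norm at most $C$ at every archimedean place. In each use, $C$ is a constant depending only on $d$.

We list the slopes of the Harder--Narasimhan filtration \cite{Gra} with multiplicity, as $\mu_{\max}=\mu_1\ge\dots\ge\mu_j=\mu_{\min}$. Their sum is $\deg\cE$. We use the following standard facts freely. Subbundles have slope at most $\mu_{\max}$. Passing to a quotient does not decrease $\mu_{\min}$. The saturated image of a bounded injection from $\cE$ has degree at least $\deg\cE-O(1)$. In particular, a bundle with a nonzero bounded section has $\mu_{\max}\ge-O(1)$.

We also need the tensor product inequality of \cite{Che} and \cite[Corollaire 1.4]{GR}, together with its dual:
\begin{equation}\label{tensor}
\begin{aligned}
\mu_{\max}(\cE\otimes\cE')&\le\mu_{\max}(\cE)+\mu_{\max}(\cE')+O(1),\\
\mu_{\min}(\cE\otimes\cE')&\ge\mu_{\min}(\cE)+\mu_{\min}(\cE')-O(1).
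\end{aligned}
\end{equation}
The constants here depend on $d$ and the ranks, but not on $D$.

\begin{lemma}\label{basic}
Let $\cE$ have slopes $\mu_1\ge\dots\ge\mu_j$.
\begin{enumerate}
\item We have $\mu_{\min}(\Sym^2\cE)\ge2\mu_j-O(1)$, and $\mu_{\min}(\wedge^2\cE)\ge\mu_{j-1}+\mu_j-O(1)$ if $j\ge2$.
\item The number of bounded sections of $\cE$ is $O(\exp\sum_i(\mu_i)_+)$.
\item There is $C_0=C_0(d)\ge2$ such that, if $\mu_1\ge g$, then $\cE$ has a nonzero section with all archimedean norms at most $C_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The bundle $\Sym^2\cE$ is a quotient of $\cE^{\otimes2}$, so (\ref{tensor}) applies. Let $\cG_i$ be the semistable graded pieces of $\cE$. Up to constant factors in the norms, $\wedge^2\cE$ is filtered with graded pieces $\cG_i\otimes\cG_{i'}$ for $i<i'$, and $\wedge^2\cG_i$. The latter is a quotient of $\cG_i^{\otimes2}$, and it vanishes when $\cG_i$ has rank one. Apply (\ref{tensor}) to each piece.

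(2) Two bounded sections with the same image in a quotient differ by a bounded section of the kernel. So we may assume that $\cE$ is semistable, of slope $\mu$. If two distinct bounded sections are congruent modulo an integer $m\ge1$, their difference spans a line subbundle of degree at least $d\log m-O(1)$. This is impossible for a suitable $m\asymp e^{\mu_+/d}$. The bounded sections then inject into a set of size $m^{dj}$.

(3) The first step of the filtration has covolume $O(1)$, so Minkowski's theorem applies.
\end{proof}

\subsection{Counting Line Subbundles}

We identify a line in $\cE\otimes F$ with the corresponding line subbundle of $\cE$.

\begin{lemma}\label{lines}
Let $\cE$ have slopes $\mu_1\ge\dots\ge\mu_j$, with $j\ge2$.
\begin{enumerate}
\item There is an integer $\gamma$ with $0\le\gamma\le g+O(1)$ such that $\cE$ has $\gg D^{-\epsilon}e^{\gamma}$ lines with degree in $(\mu_1-\gamma-1,\mu_1-\gamma]$.
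\item For real $\lambda$, the number of lines of degree at least $-\lambda$ is $O\big(D^{1/2+\epsilon}\exp\sum_i(\lambda+\mu_i)_+\big)$. If $\lambda+\mu_2<0$, there is at most one.
\end{enumerate}
\end{lemma}

\begin{proof}
The classes of line bundles of degree $u$ form a torsor under the Arakelov class group. This is a compact group whose volume is comparable to the class number times the regulator \cite{vdGS}. By Brauer--Siegel, the volume is $D^{1/2+o(1)}$. Let $p(u)$ be the probability that a class of degree $u$ has a nonzero section with all norms at most $C_0$. Rescaling the norms shows that $p$ is nondecreasing.

A line bundle with such a section is isomorphic to $\mathfrak a^{-1}$ with norms $\|1\|_v=e^{-y_v}$, where $\mathfrak a$ is an integral ideal and
\[
y_v\ge-\log C_0,\qquad \log|\mathfrak a|+\sum_{v\mid\infty}[F_v:\mathbb{R}]\,y_v=u.
\]
So $p(u)=0$ for $u<-d\log C_0$. For other $u$ there are $O(e^{(1+\epsilon)u})$ choices of $\mathfrak a$, and for each of them $(y_v)$ lies in a region of volume $O((1+|u|)^d)$. In the other direction, take $\mathfrak a=\cO_F$ and $u=0$, with all $|y_v|$ below a small constant depending on $d$. These bundles are pairwise nonisomorphic, since a unit of degree at most $d$ and sufficiently small height is a root of unity. Therefore
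\begin{equation}\label{prob}
p(u)\ll D^{-1/2+\epsilon}e^{(1+\epsilon)u},\qquad p(0)\gg D^{-1/2-\epsilon}.
\end{equation}

(1) Let $\cN$ be a random line bundle of degree $g-\mu_1$. By Lemma \ref{basic}(3), $\cE\otimes\cN$ has a nonzero section with norms at most $C_0$. It lies in $\cL\otimes\cN$ for some line $\cL$ of $\cE$. Hence
\[
\sum_{\cL}p(\deg\cL+g-\mu_1)\ge1.
\]
A line with degree in $(\mu_1-\gamma-1,\mu_1-\gamma]$ contributes $O(D^\epsilon e^{-\gamma})$, and only $0\le\gamma\le g+O(1)$ can contribute. The claim follows by the pigeonhole principle.

(2) Let $\cN$ be a random line bundle of degree $\lambda$. Each line of degree at least $-\lambda$ supplies a nonzero bounded section of $\cE\otimes\cN$ with probability at least $p(0)$. Different lines supply different sections, so the bound follows from Lemma \ref{basic}(2) and (\ref{prob}). Finally, if a line has degree greater than $\mu_2$, then the first step of the filtration has rank one, and the line maps to zero in the quotient by that step.
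\end{proof}

\subsection{Parametrization of Quartic and Quintic Extensions}

For $n=4$ put $r=2$ and $W=\Sym^2F^3$. For $n=5$ put $r=4$ and $W=\wedge^2F^5$. In both cases $\dim W=2r+2$. The group $\Gamma=\GL_r\times\GL_{r+1}$ acts on $V=F^r\otimes W$. For $A\in V$ and $z\in(F^r)^*$, we view $A(z)\in W$ as a quadratic or alternating form on $(F^{r+1})^*$. The discriminant $\Delta$ satisfies
\begin{equation}\label{char}
\Delta((a,b)A)=(\det a)^{2r+2}(\det b)^{4r}\Delta(A).
\end{equation}
For $n=4$, let $Z_A\subset\mathbb{P}^2$ be the common zero locus of the forms $A(z)$. For $n=5$, let $Z_A\subset\mathbb{P}^3$ be the locus where $A(z)$ has rank at most two. It is cut out by the five $4\times4$ Pfaffians.

\begin{theorem}[\cite{WY,Bha04,Bha08}; see \cite{BSW}, Section 3, and \cite{OD1,OD2}]\label{param}
Over a field of characteristic zero, $A\mapsto Z_A$ identifies the $\Gamma$-orbits with $\Delta\neq0$ with the \'etale algebras of degree $n$. For such $A$, the $n$ geometric points of $Z_A$ are in linearly general position, and the geometric stabilizer of $A$ in the image of $\Gamma$ in $\GL(V)$ is $S_n$. When $n=5$, the five Pfaffians are linearly independent.

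If $v$ is finite, the orbit of an \'etale algebra $L_v/F_v$ contains an element $A\in V(\cO_v)$ with $\Delta(A)\cO_v=\disc(L_v/F_v)$.
\end{theorem}

\section{Uniformity}

\subsection{Three Auxiliary Spaces}

We use the following representations $U$, of groups $\tilde J$.
\begin{center}
\begin{tabular}{cccc}
 & $\tilde J$ & $U$ & $\deg P$\\ \hline
(I) & $\GL_1\times\GL_3$ & $F^1\otimes\Sym^2F^3$ & $3$\\
(II) & $\GL_3\times\GL_5$ & $F^3\otimes\wedge^2F^5$ & $15$\\
(III) & $\GL_4\times\GL_3\times\GL_2$ & $F^4\otimes F^3\otimes F^2$ & $12$
\end{tabular}
\end{center}
Let $J$ be the image of $\tilde J$ in $\GL(U)$. The kernel is a split central torus, so $\tilde J\to J$ is surjective on points over $F$, $F_v$, $\cO_v$ and $\bA$.

These are regular prehomogeneous spaces \cite{SK}. The complement of the open geometric orbit is the zero set of an absolutely irreducible polynomial $P$ with integer coefficients, of degree $\frac12\dim U$. In (I), $P$ is the discriminant of a conic. In (II), $P$ vanishes exactly when some nontrivial combination over $\bar F$ of the three forms has rank at most two. In (III), view the tensor as a $2\times3$ matrix of linear forms in four variables. Then $P$ is the hyperdeterminant, which vanishes exactly when row and column operations over $\bar F$ can produce a zero entry.

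In each case the identity component of the generic stabilizer in $J$ is a form of $\PGL_2$, acting projectively and irreducibly on the standard representation of each factor of $\tilde J$. It has no outer automorphisms. So by Schur's lemma, any element of the stabilizer differs from an element of this component by a scalar on $U$. That scalar fixes a nonzero vector, so it is $1$. Hence the stabilizer is connected.

Write $P(hx)=\chi(h)P(x)$. The character group of $J$ has rank one, and comparing on scalars gives $\det(h|U)=\chi(h)^2$. An element $h\in\tilde J(\bA)$ defines bundles on the standard representations, and hence a bundle $\cU(h)$ on $U$. It depends only on the image of $h$ in $J(\bA)$, and
\[
\deg\cU(h)=-2\log|\chi(h)|+O(1).
\]
If $x\in U(F)$ and $P(x)\ne0$, the product formula gives $|\chi(h)|=\prod_v|P(h_vx)|_v$. Consequently,
\begin{equation}\label{lower}
\deg\cU(h)\ge-O(1)\quad\text{if $\cU(h)$ has a bounded section $x$ with $P(x)\ne0$.}
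\end{equation}

\subsection{A Mass Estimate}

Give $\cO_v$ additive measure one. Use Lebesgue measure at the real places and twice Lebesgue measure at the complex places. Let $\omega$ generate the invariant top forms of the split group $J$ over $\mathbb{Z}$. Put $dh=\prod_vc_v|\omega|_v$, where $c_v=1$ for $v\mid\infty$, and $J(\cO_v)$ has volume one for finite $v$.

\begin{lemma}\label{mass}
Let $\nu(h)$ be the number of bounded sections $x$ of $\cU(h)$ with $P(x)\ne0$. For every real $T$,
\[
\int_{\substack{h\in J(\bA)/J(F)\\ \deg\cU(h)\le T}}\nu(h)\,dh\ll D^{3/2}e^{(1+\epsilon)T}.
\]
\end{lemma}

\begin{proof}
It suffices to prove that
\[
I=\int_{J(\bA)/J(F)}|\chi(h)|^{2+2\epsilon}\nu(h)\,dh\ll D^{3/2}.
\]
Boundedness of $x$ means that $h_vx\in B_v$ for all $v$, where $B_v=U(\cO_v)$ for finite $v$, and $B_v$ is a fixed ball otherwise. The form $dy/P(y)^2$ on the open orbit is $J$-invariant. Dividing $\omega$ by it gives an invariant top form over $F$ on each stabilizer $J_x$. The group $J_x$ has dimension three and Tamagawa number two \cite{Wei}. With our local measures, $J_x(\bA)/J_x(F)$ therefore has volume $2D^{3/2}$. Unfolding gives
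\[
I\le 2D^{3/2}\sum_{x}\prod_vc_v\int_{J(F_v)x\,\cap\,B_v}|P(y)|_v^{2\epsilon}\,dy,
\]
where $x$ runs over representatives of the $J(F)$-orbits with $P\ne0$.

Torsors under a form of $\PGL_2$ satisfy the Hasse principle. So the sets $\prod_vJ(F_v)x$ are pairwise disjoint, and
\[
I\le2D^{3/2}\prod_vc_v\int_{B_v}|P(y)|_v^{2\epsilon}\,dy.
\]
Let $v$ be finite, with residue field of size $q$. Since $J$ is split reductive with a one-dimensional center, $c_v=1+q^{-1}+O(q^{-2})$. By the Lang--Weil estimate, $P$ vanishes on a proportion $q^{-1}+O(q^{-3/2})$ of $U(\mathbb{F}_q)$. This also holds in the finitely many characteristics where $P$ is not absolutely irreducible, since there $q$ is bounded in terms of $d$. The factor at $v$ is thus at most $1+q^{-1-2\epsilon}+O(q^{-3/2})$. There are at most $d$ places above each rational prime, so the product is $O(1)$.
\end{proof}

\subsection{Counting Pairs}

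For $x\in U(F)$ with $P(x)\ne0$, we define a vector space $Q_x$ which records the ways of completing $x$ to an element of $V$.

In cases (I) and (II) we have $U=F^{r-1}\otimes W$ and $V=U\oplus W$. Let $Q_x$ be the cokernel of $x:(F^{r-1})^*\to W$. This map is injective because $P(x)\neq0$, so $\dim Q_x=r+3$.

In case (III), write $F^5=F^3\oplus F^2$. Then $U\oplus(F^4\otimes\wedge^2F^3)$ is a subspace of $V$ for $n=5$. Let $Q_x$ be the cokernel of the map
\[
\partial_x:\Hom(F^2,F^3)\to F^4\otimes\wedge^2F^3,
\]
which is linear in $x$ and is given by $\partial_{e\otimes u\otimes u'}(\phi)=e\otimes(u\wedge\phi(u'))$.

A \emph{pair} $(x,\xi)$ consists of such an $x$ and a line $\xi\subset Q_x$. The group $J(F)$ acts on pairs, since the kernel of $\tilde J\to J$ acts on $Q_x$ by scalars. If $y$ lifts a generator of $\xi$, then $x+y\in V$. Changing the lift is effected by a unipotent element of $\Gamma(F)$ that preserves the evident flag. Rescaling $y$ is effected by a diagonal element. So the $\Gamma(F)$-orbit of $x+y$ depends only on the $J(F)$-orbit of the pair.

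Call the pair \emph{nondegenerate} if $\Delta(x+y)\neq0$. The same unipotent and diagonal elements show that an equivalence between two pairs lifts to a flag-preserving element of $\Gamma(F)$ carrying one completion to the other. By Theorem \ref{param}, a nondegenerate pair therefore has a stabilizer of order at most $n!$ in $J(F)$.

An element $h\in\tilde J(\bA)$ defines a bundle on $W$, or on $F^4\otimes\wedge^2F^3$, and hence a quotient bundle $\cQ_x(h)$ on $Q_x$.

\begin{theorem}\label{pairs}
Let $T$ and $R$ be real numbers, and let $\mathcal P$ be a set of nondegenerate pairs that are pairwise inequivalent under $J(F)$. Suppose that for each $(x,\xi)\in\mathcal P$ there is $h\in\tilde J(\bA)$ such that
\begin{enumerate}
\item $x$ is a bounded section of $\cU(h)$, and $\deg\cU(h)\le T$;
\item at most $R$ lines of $\cQ_x(h)$ have degree at least $\deg\xi-1$.
\end{enumerate}
Then $\#\mathcal P\ll D^{3/2}e^{(1+\epsilon)T}R$.
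\end{theorem}

\begin{proof}
Call a triple $(h,x,\xi)$ \emph{admissible} if $x$ is a bounded section of $\cU(h)$ with twice the constant in (1), if $\deg\cU(h)\le T+1$, and if at most $R$ lines of $\cQ_x(h)$ have degree at least $\deg\xi$. This depends only on the image of $h$ in $J(\bA)$, because changing the lift twists $\cQ_x(h)$ by a line bundle. It is also invariant under $(h,x,\xi)\mapsto(h\delta^{-1},\delta x,\delta\xi)$ for $\delta\in J(F)$.

Let $\Psi(h)$ be the number of pairs in $J(F)\mathcal P$ that are admissible with $h$. For fixed $h$ and $x$ there are at most $R$ admissible lines, as one sees by taking a line of least degree in any finite set of them. So $\Psi(h)\le R\nu(h)$, and $\Psi(h)=0$ when $\deg\cU(h)>T+1$.

Let $\Omega\subset\tilde J(\bA)$ be the product of the groups $\tilde J(\cO_v)$ with a small fixed neighborhood of the identity at each archimedean place. Its image in $J(\bA)$ has volume $\gg1$. Replacing $h$ by an element of $\Omega h$ leaves all lattices unchanged and changes all norms by factors close to one. We choose $\Omega$ so that norms change by a factor of at most two, and the degrees of $\cU(h)$ and of all lines of $\cQ_x(h)$ change by at most $\frac12$. If $h$ satisfies (1) and (2) for a pair, then every element of $\Omega h$ is admissible with that pair. Unfolding gives
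\[
\int_{J(\bA)/J(F)}\Psi(h)\,dh\ge\frac1{n!}\sum_{(x,\xi)\in\mathcal P}\vol\{h\in J(\bA):(h,x,\xi)\text{ is admissible}\}\gg\#\mathcal P.
\]
Lemma \ref{mass} completes the proof.
\end{proof}

\section{Main Proof}

In Section \ref{frame} we attach bundles to each extension and divide the extensions into two classes. These are counted in Sections \ref{ordsec} and \ref{cuspsec}. Section \ref{opt} treats towers, and Section \ref{last} proves Theorem \ref{main}.

\subsection{Framework}\label{frame}

Let $L/F$ be primitive of degree $n\in\{4,5\}$, with $|\disc(L/F)|\le Y$. Choose $A\in V(F)$ in the corresponding orbit. At each finite place, move $A$ to an integral element as in Theorem \ref{param}. No move is needed at almost all places. At each archimedean place, move $A$ to one of a fixed finite set of orbit representatives.

The resulting element of $\Gamma(\bA)$ defines bundles $\cE$ on $F^r$ and $\cM$ on $F^{r+1}$. Put $\cW=\Sym^2\cM$ if $n=4$, and $\cW=\wedge^2\cM$ if $n=5$. Then $A$ is a bounded section of $\cE\otimes\cW$. By rescaling the norms on $\cM$ and compensating on $\cE$, we arrange that $\deg\cM=0$. Then $\deg\cW=O(1)$. Write $\deg\cE=rt$. By (\ref{char}) and the product formula,
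\begin{equation}\label{tdef}
r(2r+2)\,t=\log|\disc(L/F)|+O(1).
\end{equation}
We fix these choices for each $L$. Let $e_1\ge\dots\ge e_r$ and $m_1\ge\dots\ge m_{r+1}$ be the slopes of $\cE$ and $\cM$. Note that $e_1\ge t\ge-O(1)$.

\begin{lemma}\label{nonzero}
The element $A$ has the following properties.
\begin{enumerate}
\item For every line $\ell\subset F^r$, the image $x$ of $A$ in $(F^r/\ell)\otimes W$ has $P(x)\ne0$.
\item Suppose that $n=5$, and that all the forms $A(z)$ vanish on a two-dimensional subspace $\Pi\subset(F^5)^*$ defined over $F$. Then the $2\times3$ matrix $x$ of linear forms pairing $\Pi$ with $(F^5)^*/\Pi$ has $P(x)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $P(x)=0$. If $n=4$, the pencil contains a singular conic defined over $F$. This gives a Galois-stable partition of $Z_A$ into two pairs, contradicting primitivity. If $n=5$, the rational plane $\mathbb{P}(\ell^\perp)$ meets $Z_A$. By transitivity it contains all five points, contradicting general position.

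(2) Suppose that $P(x)=0$. Over $\bar F$, choose a basis $f_1,\dots,f_5$ with $\Pi=\langle f_1,f_2\rangle$, such that the linear forms $a_{ij}(z)=A(z)(f_i,f_j)$ satisfy $a_{12}=a_{13}=0$. The Pfaffians of the four-dimensional subspaces containing $\Pi$ span a space of quadrics defined over $F$. It has the basis
\[
a_{14}a_{23},\qquad a_{15}a_{23},\qquad a_{14}a_{25}-a_{15}a_{24}.
\]
These quadrics are independent, so $a_{23}\neq0$ and $a_{14},a_{15}$ are independent. Their zero locus $C$ is the union of the line $\Lambda=\{a_{14}=a_{15}=0\}$ with the intersection of a quadric and the plane $\{a_{23}=0\}$. Thus $C$ has at most three geometric components.

Now $C$ contains $Z_A$. The plane contains at most three of the five points, and $\Lambda$ contains at most two. So $\Lambda$ contains exactly two of them and does not lie in the plane. It is therefore a component of $C$. Some Galois automorphism acts on $Z_A$ as a $5$-cycle, so $\Lambda$ has at least five conjugates. All of them are components of $C$, a contradiction.
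\end{proof}

Let $S_j\subset(F^{r+1})^*$ be the dual space of the largest Harder--Narasimhan quotient of $\cM$ whose slopes are at most $m_j$. These subspaces decrease with $j$, and $\dim S_j\ge r+2-j$. Define $E_i\subset(F^r)^*$ in the same way from $\cE$ and $e_i$, so that $E_1=(F^r)^*$ and $E_r\ne0$.

View $A$ as a bounded section of $\cE\otimes\cM\otimes\cM$, and project it to the tensor product of three such quotients. By (\ref{tensor}), there is $C_1=C_1(d)>0$ such that
\begin{equation}\label{vanish}
e_i+m_j+m_l<-C_1\quad\Longrightarrow\quad A(z)(S_j,S_l)=0\ \text{ for all }z\in E_i.
\end{equation}

Since $Z_A$ has no $F$-point, we obtain
\begin{equation}\label{irr}
e_1+2m_3\ge-C_1\quad\text{if }n=4,\qquad\qquad e_4+m_2+m_3\ge-C_1\quad\text{if }n=5.
\end{equation}
Indeed, if the first inequality failed, a nonzero vector of $S_3$ would be a common zero of the conics. If the second failed, then for $0\ne z\in E_4$ the alternating form $A(z)$ would vanish on $S_2\times S_3$. It would then vanish on a four-dimensional subspace, and so have rank at most two.

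Call $L$ \emph{cuspidal} if $n=5$ and $e_1+m_4+m_5<-C_1$, and \emph{ordinary} otherwise. By Lemma \ref{basic}(1) and (\ref{irr}), every ordinary $L$ satisfies
\begin{equation}\label{ord}
\mu_{\min}(\cW)\ge-e_1-O(1).
\end{equation}

\subsection{Estimates for Ordinary Extensions}\label{ordsec}

\begin{lemma}\label{ordcount}
The number of ordinary $L$ is $O(D^{r+2+\epsilon}Y^{1+\epsilon})$.
\end{lemma}

\begin{proof}
Choose $\gamma$ for $\cE$ by Lemma \ref{lines}(1), and put $\lambda=e_1-\gamma$. There are $\gg D^{-\epsilon}e^\gamma$ lines $\cL\subset\cE$ of degree $\lambda+O(1)$. Fix one of them, and let $x$ be the image of $A$ in $\cU=(\cE/\cL)\otimes\cW$. This is a bounded section, and $P(x)\ne0$ by Lemma \ref{nonzero}(1). Also
\begin{equation}\label{degU}
\deg\cU=(2r+2)(rt-\lambda)+O(1).
\end{equation}

Let $\cQ$ be the quotient of $\cW$ by the saturated image of the bounded injection $x:(\cE/\cL)^*\to\cW$. Let $q_1\ge\dots\ge q_{r+3}$ be its slopes. Using (\ref{ord}) for the second inequality, we have
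\begin{equation}\label{degQ}
\sum_iq_i\le rt-\lambda+O(1),\qquad \lambda+q_i\ge-\gamma-O(1).
\end{equation}
The map $A:\cE^*\to\cW$ is injective because $\Delta(A)\ne0$. So it induces a nonzero bounded map $\cL^*\to\cQ$. Its image spans a line $\xi$ with $\deg\xi\ge-\lambda-O(1)$. After a choice of basis of $F^r$ adapted to $\cL$, we obtain a nondegenerate pair $(x,\xi)$ of type (I) or (II), whose completion is $A$.

Choose $\lambda'=\lambda+O(1)$ with $\deg\xi-1\ge-\lambda'$. If $\lambda'+q_2<0$, then $\cQ$ has at most one line of degree at least $-\lambda'$. Otherwise at most $r+1$ of the numbers $\lambda'+q_i$ are negative, and (\ref{degQ}) gives
\[
\sum_i(\lambda'+q_i)_+\le(r+2)\lambda+rt+(r+1)\gamma+O(1).
\]
By Lemma \ref{lines}(2), condition (2) of Theorem \ref{pairs} holds in both cases with
\begin{equation}\label{R}
R\ll1+D^{1/2+\epsilon}\exp\big((r+2)\lambda+rt+(r+1)\gamma\big).
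\end{equation}

By (\ref{lower}) and (\ref{degU}), we have $t\le e_1\le rt+g+O(1)$. So the triple $(\lfloor t\rfloor,\lfloor e_1\rfloor,\gamma)$ takes $O((DY)^\epsilon)$ values. Fix its value. Different extensions give inequivalent pairs. If two lines for the same extension give equivalent pairs, then an element of the stabilizer of $A$ carries one line to the other. So each extension gives $\gg D^{-\epsilon}e^\gamma$ inequivalent pairs.

Apply Theorem \ref{pairs} with (\ref{degU}) and (\ref{R}), and divide by this multiplicity. The number of extensions with the fixed triple is $O\big((DY)^\epsilon(e^{\alpha}+e^{\beta})\big)$, where
\[
\begin{aligned}
\alpha&=3g+(2r+2)(rt-e_1)+(2r+1)\gamma,\\
\beta&=4g+r(2r+2)t+r(t-e_1)+2r\gamma.
\end{aligned}
\]
We have $e_1\ge t\ge-O(1)$ and $\gamma\le g+O(1)$. So both $\alpha$ and $\beta$ are at most $(2r+4)g+r(2r+2)t+O(1)$. The lemma now follows from (\ref{tdef}).
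\end{proof}

\subsection{Estimates for Cuspidal Extensions}\label{cuspsec}

\begin{lemma}\label{cuspcount}
The number of cuspidal $L$ is $O(D^{2+\epsilon}Y^{7/8+\epsilon})$.
\end{lemma}

\begin{proof}
By (\ref{vanish}), all the forms $A(z)$ vanish on $S_5\times S_4$. Choose independent vectors $f_1\in S_5$ and $f_2\in S_4$. Then all $A(z)$ vanish on $\Pi=\langle f_1,f_2\rangle$. A vector of $S_4$ outside $\Pi$ would give a zero entry in the matrix of Lemma \ref{nonzero}(2). Hence $S_4=\Pi$, and the Harder--Narasimhan filtration gives an exact sequence
\[
0\to\cM'\to\cM\to\cM''\to0.
\]
Here $\cM'$ has slopes $m_1,m_2,m_3$, and $\cM''$ has rank two. Put $\eta=\deg\cM''=m_4+m_5$. Then $\deg\cM'=-\eta$, and $\eta<-e_1\le-t$ because $L$ is cuspidal.

The image of $A$ in $\cE\otimes\wedge^2\cM''$ is zero. So $A$ has a well-defined image $x$ in $\cU=\cE\otimes\cM'\otimes\cM''$. This is a bounded section, $P(x)\ne0$ by Lemma \ref{nonzero}(2), and
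\begin{equation}\label{degU2}
\deg\cU=24t+4\eta.
\end{equation}

A splitting of the exact sequence over $F$ writes $A=x+y$, with $y\in F^4\otimes\wedge^2F^3$. Changing the splitting by $\phi$ changes $y$ by $-\partial_x\phi$. So the class $\bar y\in Q_x$ does not depend on the splitting, and it may be computed with any splitting over any $F_v$. Take integral splittings at the finite places and orthogonal splittings at the archimedean places. This shows that $\bar y$ is a bounded section of the quotient bundle $\cQ$ of $\cE\otimes\wedge^2\cM'$.

The stabilizer of $A$ in the image of $\Gamma$ is finite. So $\partial_x$ is injective, since its kernel gives a unipotent subgroup fixing $A$. Also $\bar y\neq0$. Otherwise $A=x$ for a suitable splitting, and $A$ would be fixed by the torus acting by $c^{-1}$ on $F^4$, trivially on $F^3$, and by $c$ on $F^2$. Thus $\bar y$ spans a line $\xi$ with $\deg\xi\ge-O(1)$, and $(x,\xi)$ is a nondegenerate pair of type (III), whose completion is $A$.

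The map $\partial_x$ is a bounded injection from $\Hom(\cM'',\cM')$, of degree $-5\eta$, into $\cE\otimes\wedge^2\cM'$, of degree $12t-8\eta+O(1)$. Hence
\[
\deg\cQ\le12t-3\eta+O(1).
\]
By (\ref{tensor}), Lemma \ref{basic}(1) and (\ref{irr}),
\[
\mu_{\min}(\cQ)\ge e_4+m_2+m_3-O(1)\ge-O(1).
\]
Lemma \ref{lines}(2) now shows that condition (2) of Theorem \ref{pairs} holds with $R\ll D^{1/2+\epsilon}e^{12t-3\eta}$.

By (\ref{lower}) and (\ref{degU2}), we have $-6t-O(1)\le\eta\le-t$. So $(\lfloor t\rfloor,\lfloor\eta\rfloor)$ takes $O(Y^\epsilon)$ values. For each value, Theorem \ref{pairs} bounds the number of extensions by a constant times
\[
D^{2+\epsilon}Y^\epsilon e^{36t+\eta}\le D^{2+\epsilon}Y^\epsilon e^{35t}.
\]
Since $e^{40t}\ll Y$ by (\ref{tdef}), the lemma follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{unif}}]
Add the bounds of Lemmas \ref{ordcount} and \ref{cuspcount}. We have $r+2=4$ for $n=4$, and $r+2=6$ for $n=5$.
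\end{proof}

\subsection{Optimization}\label{opt}

\begin{proof}[\textbf{Proof of Theorem \ref{tower}}]
We claim that for $2\le n\le5$ and $Y\ge1$,
\begin{equation}\label{step}
M_n(F,Y)\ll_{d,\epsilon}(D^{n-1}Y)^{11/8+\epsilon}.
\end{equation}
For $n=2$ and $n=3$, Theorem \ref{schmidt} gives the stronger bounds $D^{1/2}Y$ and $D^{3/2}Y^{5/4}$. For $n=4$, Theorem \ref{unif} suffices, because $D^4Y\le(D^3Y)^{4/3}$. For $n=5$, take the geometric mean of the bounds in Theorems \ref{schmidt} and \ref{unif}, using
\[
(D^5Y^{7/4})^{1/2}(D^6Y)^{1/2}=(D^4Y)^{11/8}.
\]

We have $\Disc(L)=D^n|\disc(L/F)|$. So (\ref{step}) shows that $F$ has $O((X/D)^{11/8+\epsilon})$ primitive extensions of degree at most five with $\Disc(L)\le X$.

Let $\mathcal F_j$ be the set of fields reached from $k$ by $j$ successive primitive extensions of degree at most five. Suppose that $\mathcal F_j$ has $O(X^{11/8+\epsilon})$ members of discriminant at most $X$, for every $\epsilon>0$. This is clear for $j=0$. The corresponding count for $\mathcal F_{j+1}$ is then
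\[
\ll\sum_{F\in\mathcal F_j}\Big(\frac{X}{\Disc(F)}\Big)^{11/8+\epsilon}\ll X^{11/8+\epsilon},
\]
where the sum converges by the hypothesis for $\epsilon/2$. Finally, refine the chain of subgroups of $H$ to a maximal chain. This shows that every $H$-extension of $k$ lies in $\mathcal F_j$, for some $j$ depending only on $H$.
\end{proof}

\subsection{Proof of the Main Theorem}\label{last}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
For fields of fixed degree, $|\Cl_F|\ll\Disc(F)^{1/2+\epsilon}$. By Theorem \ref{tower}, the sum of $|\Cl_F|$ over the $H$-extensions with $\Disc(F)\le X$ is therefore $O(X^{15/8+\epsilon})$. Since $15/8<2$, Theorem \ref{ind} applies.

For completeness, we check that Theorem \ref{ind} is the stated specialization of \cite{ALOWW}. For $S_3\wr H$, their Theorem 1.9 asks for an exponent below $2$ in the sum of $|\Cl_F[2]|^{2/3}$, which is at most the sum of $|\Cl_F|$.

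For $C_q\wr H$ with $q$ even, the elements of minimal index are the involutions supported on a single block. They have index $q/2$ and lie in the base of the wreath product. Their Corollary 1.10 therefore asks for an exponent below $q/(q/2)=2$ in the sum of $|\Hom(\Cl_F,C_q)|$, which is again at most the sum of $|\Cl_F|$. By their Theorem 1.11, the power of $\log X$ is one less than the number of orbits of these involutions under conjugation twisted by the cyclotomic character. The twist fixes involutions, and $H$ permutes the blocks transitively, so there is one orbit. This gives $c_qX^{2/q}$, in agreement with Malle's values $a=q/2$ and $b=1$.
\end{proof}

The induction in Section \ref{opt} can start from any family of fields of fixed degree. If that family has $O(X^\theta)$ members up to $X$, the towers above it number $O(X^{\max(\theta,11/8)+\epsilon})$. So Theorem \ref{main} also holds with $H$ replaced by $H\wr B$, whenever this group occurs over $k$ and $N_k(B,X)\ll X^{\theta}$ for some $\theta<3/2$.

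\end{document}
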